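\documentclass[11pt,letterpaper]{amsart}

\usepackage[letterpaper,margin=3.3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Nonadditive codes of symmetric bilinear forms]{Nonadditive codes of symmetric bilinear forms\\ with even minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
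A $d$-code is a set of symmetric $m\times m$ matrices over $\F_q$ any two of which differ by a matrix of rank at least $d$. We take $q=p^h$ to be odd. Schmidt determined the largest size of an additive $d$-code and showed that, for odd $d$, no other $d$-code is larger. We prove that, for $d=2$, the additive maximum is exceeded for every $m\ge3$, and by a factor of at least $(2-\frac{4}{3q})^{\floor{(m-1)/4}}$. The infinite families known before have odd $m$ and gain a bounded factor. Our codes are built from series-parallel graphs. We also improve the upper bound for $(m-1)$-codes for every odd $m\ge5$. In particular, such a code has at most $(37/m)^{h/2}q^{2m-1}$ elements, whereas the previous bound was roughly $q^{2m-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $q=p^h$ is a power of an odd prime $p$, and $X=X(m,q)$ is the space of symmetric $m\times m$ matrices over $\F_q$, which represent the symmetric bilinear forms on $\F_q^m$. A subset of $X$ is a \emph{$d$-code} if any two of its elements differ by a matrix of rank at least $d$, and it is \emph{additive} if it is a subgroup of $X$. We write $N(m,d)$ for the largest size of a $d$-code in $X$ and $N^+(m,d)$ for the largest size of an additive one. Schmidt~\cite[Theorem~3.3 and Section~4]{Sch2015} proved that
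\begin{equation}
N^+(m,d)=
\begin{cases}
q^{m(m-d+2)/2}     & \text{for $m-d$ even}\\[1ex]
q^{(m+1)(m-d+1)/2} & \text{for $m-d$ odd}.
\end{cases}   \label{eqn:additive}
\end{equation}
He also proved that $N(m,d)=N^+(m,d)$ for odd $d$ and asked what happens for even $d$. Equality holds for $d=m$, because the elements of an $m$-code have distinct first rows. We study the two ends of the remaining range, namely $d=2$ and $d=m-1$.

Additivity is known to matter when $d=2$. Cossidente, Marino, and Pavese~\cite{CosMarPav} found $2$-codes of size $q^4+q^3+1$ in $X(3,q)$, to be compared with $N^+(3,2)=q^4$. Recently Messia and Zullo~\cite{MesZul} related $2$-codes in $X(3,q)$ to partial ovoids of the quadric $Q^-(5,q)$ and obtained
\[
N(m,2)\ge(1+2/q)\,N^+(m,2)\quad\text{for odd $m\ge3$},
\]
with better constants for a few small $q$. To our knowledge, no infinite family beating~\eqref{eqn:additive} has been given for even $m$, and none for which the ratio $N/N^+$ is unbounded.

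Our main result, proved in Section~\ref{sec:constructions}, is that this ratio grows exponentially:
\begin{equation}
N(m,2)\ge\Big(2-\frac{4}{3q}\Big)^{\floor{(m-1)/4}}N^+(m,2).   \label{eqn:main}
\end{equation}
We also show that $N(m,2)>N^+(m,2)$ for all $m\ge3$, so that additive $2$-codes are optimal only for $m=2$. The construction associates a $2$-code with every connected graph having no $K_4$ minor, and the size of the code is governed by the connected spanning subgraphs. It was suggested by the partial spreads of the Hermitian surface due to Aguglia, Cossidente, and Ebert~\cite{AguCosEbe} (see also~\cite{CosMarPav}), whose size is recovered when the graph is a triangle.

In Section~\ref{sec:bounds} we turn to upper bounds. For odd $m$ we have $N^+(m,m-1)=q^{m+1}$, while the bound of~\cite[Proposition~3.7]{Sch2015} for arbitrary codes reads
\begin{equation}
N(m,m-1)\le q^{2m}\;\frac{1+q^{-m+1}}{q+1}.   \label{eqn:old}
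\end{equation}
We know of an improvement only for $m=3$, where roughly a factor of $2$ is gained in~\cite{CosMarPav}. We extend that bound to every odd $m$, and we prove
\[
N(m,m-1)\le(37/m)^{h/2}\,q^{2m-1}\quad\text{for odd $m\ge5$}.
\]
In fixed characteristic, this saves any prescribed power of $q$ over~\eqref{eqn:old} once $m$ is large enough. The proof bounds a rank modulo $p$. This strategy goes back to Blokhuis and Moorhouse~\cite{BloMoo} and was applied to Hermitian partial spreads by Ihringer~\cite{Ihr} and by Ihringer, Sin, and Xiang~\cite{IhrSinXia}. In our situation the relevant matrix appears only after a division by $q$, and so we need $p$-adic estimates in the spirit of Chandler, Sin, and Xiang~\cite{ChaSinXia}.

These results do not determine the order of magnitude of $N(m,d)$ for even $d<m$, and we have no code beating~\eqref{eqn:additive} for $d\ge4$. Section~\ref{sec:further} contains some further applications and states what remains open.

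%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Norm forms and character sums}
\label{sec:tools}

Both the constructions and the bounds come from evaluating symmetric matrices on vectors over a quadratic extension of $\F_q$. We start with the tool for the constructions. Passing to a quotient of $X$ in this manner is also the first step in~\cite{MesZul}.

\begin{lemma}
\label{lem:quotient}
Let $I$ be a finite set, let $\ell_e:\F_q^m\to\F_{q^2}$ be an $\F_q$-linear map for each $e\in I$, and let $S\subseteq\F_q^I$. Suppose that there are no $y,y'\in S$ (equal or not), $c\in\F_q^*$, and nonzero $x\in\F_q^m$ such that
\begin{equation}
y_e-y'_e=c\,\ell_e(x)^{q+1}\quad\text{for each $e\in I$}.   \label{eqn:forbidden}
\end{equation}
Then $N(m,2)\ge \abs{S}\,q^{-\abs{I}}\,\abs{X}$.
\end{lemma}
\begin{proof}
Write $\ell_e(x)=\sum_i\alpha_{e,i}x_i$ and put
\[
\phi_e(A)=\sum_{i,j}A_{ij}\,\alpha_{e,i}\,\alpha_{e,j}^q\quad\text{for $A\in X$}.
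\]
This lies in $\F_q$ because $A$ is symmetric, so $\phi=(\phi_e)_{e\in I}$ is a linear map from $X$ to $\F_q^I$. A symmetric matrix of rank $1$ has the form $cxx^T$ with $c\ne0$ and $x\ne0$, and $\phi_e(cxx^T)=c\,\ell_e(x)^{q+1}$. Hence $\phi^{-1}(S+b)$ is a $2$-code for every $b\in\F_q^I$. The average size of these codes is $\abs{S}\,q^{-\abs{I}}\abs{X}$.
\end{proof}

For the bounds we use both kinds of quadratic extension. Given $\e\in\{-1,1\}$, let $\E$ be the $\F_q$-algebra $\F_q\times\F_q$ if $\e=1$ and the field $\F_{q^2}$ if $\e=-1$. Let $y\mapsto\bar y$ be the nontrivial automorphism of $\E$ over $\F_q$. Fix a primitive $p$-th root of unity $\zeta$ in a field of characteristic zero and put $\chi(a)=\zeta^{\Tr_{\F_q/\F_p}(a)}$. For $A\in X$ and $z\in\E^m$ we have $z^TA\bar z\in\F_q$, and we define
\begin{equation}
\psi_A(z)=\chi(2z^TA\bar z)=\zeta^{\Tr_{\E/\F_p}(z^TA\bar z)}.   \label{eqn:psi}
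\end{equation}
Let $K_\e$ be the matrix with rows and columns indexed by $X$ and entries
\[
K_\e(A,B)=(\e q)^{m-\rank(A-B)}.
\]

\begin{lemma}
\label{lem:char_sum}
For all $A,B\in X$, we have
\[
K_\e(A,B)=(\e q)^{-m}\sum_{z\in\E^m}\psi_A(z)\,\psi_{-B}(z).
\]
\end{lemma}
\begin{proof}
The summand is $\psi_{A-B}(z)$. After a change of basis over $\F_q$, we may assume that $A-B$ is diagonal, and then the sum splits into $m$ factors. The norm $y\bar y$ takes each nonzero value $q-\e$ times and the value zero $q+\e(q-1)$ times. Hence $\sum_{y\in\E}\chi(2ay\bar y)$ equals $\e q$ for $a\in\F_q^*$ and $q^2$ for $a=0$. If $A-B$ has rank $r$, the sum is therefore $(\e q)^{r}q^{2(m-r)}=(\e q)^{2m-r}$.
\end{proof}

The next result says that $K_\e$ is $p$-adically close to a matrix of small rank. Let $\Cp$ be the completion of an algebraic closure of $\Q_p$, with valuation $\nu$ normalised by $\nu(p)=1$. Let $C$ be the largest coefficient of $(1+t+\dots+t^{p-1})^{2m}$, and let $D$ be the number of $n\in\Z^h$ satisfying $\abs{n_1}+\dots+\abs{n_h}\le h$.

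\begin{theorem}
\label{thm:approximation}
There is a matrix $K'_\e$ over $\Cp$ of rank at most $\frac12(DC^h+q^m)$ such that each entry of $K_\e-K'_\e$ has valuation at least $h+1$.
\end{theorem}

The proof is given in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounds on codes}
\label{sec:bounds}

The purpose of this section is to establish the following result, whose first part reduces to the bound in~\cite{CosMarPav} when $m=3$.

\begin{theorem}
\label{thm:bounds}
Let $m\ge3$ be odd and let $Y$ be an $(m-1)$-code in $X(m,q)$. Then
\begin{equation}
\abs{Y}\le1+\frac{(q^m-1)(q^m-q)}{2(q-1)}.   \label{eqn:real_bound}
\end{equation}
If $m\ge5$, then also
\begin{equation}
\abs{Y}\le(37/m)^{h/2}\,q^{2m-1}.   \label{eqn:padic_bound}
\end{equation}
\end{theorem}

Since $2(q-1)\ge q+1$, the bound~\eqref{eqn:real_bound} is always smaller than~\eqref{eqn:old}. Both parts of the theorem rest on one identity. Let $M$ be the restriction of $(q+1)K_1+(q-1)K_{-1}$ to $Y\times Y$. For distinct $A,B\in Y$, the rank of $A-B$ is $m$ or $m-1$, and in either case $M(A,B)=2q$. Since $m$ is odd, the diagonal entries are $2q^m$. Thus
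\begin{equation}
M=2q\,\big(J+(q^{m-1}-1)I\big),   \label{eqn:M}
\end{equation}
where $I$ is the identity matrix and $J$ is the all-ones matrix. We examine~\eqref{eqn:M} first over the complex numbers and then over $\Cp$.

\begin{lemma}
\label{lem:real}
For odd $m\ge3$, every $(m-1)$-code $Y$ in $X(m,q)$ satisfies~\eqref{eqn:real_bound}.
\end{lemma}
\begin{proof}
Take $\zeta\in\mathbb{C}$. For $z\in\E^m$, the matrix $T_z=z\bar z^T+\bar zz^T$ belongs to $X$, and $\psi_A(z)=\chi(\tr(AT_z))$. Let $n_\e(T)$ be the number of $z\in\E^m$ with $T_z=T$. Lemma~\ref{lem:char_sum} gives
\begin{equation}
M(A,B)=q^{-m}\sum_{T\in X}\big((q+1)n_1(T)-(q-1)n_{-1}(T)\big)\,\chi(\tr(AT))\,\overline{\chi(\tr(BT))}.   \label{eqn:M_expansion}
\end{equation}
For $\e=1$ and $z=(u,v)$, we have $T_z=uv^T+vu^T$. For $\e=-1$ and $z=u+\sqrt{\delta}\,v$ with $\delta$ a nonsquare, we have $T_z=2(uu^T-\delta vv^T)$. In both cases $T_z$ has rank $2$ if $u$ and $v$ are linearly independent. It follows that, for $c\ne 0$ and $x\ne0$, we have $T_z=cxx^T$ precisely when $z=yx$ for some $y\in\E$ with $2y\bar y=c$. So $n_\e(T)=q-\e$ if $T$ has rank $1$, and these terms cancel in~\eqref{eqn:M_expansion}.

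The coefficient of $T$ in~\eqref{eqn:M_expansion} can therefore be positive only if $T=0$ or $T=uv^T+vu^T$ with $u$ and $v$ independent. Each matrix of the latter kind arises from $2(q-1)$ pairs $(u,v)$. Hence $M=M_1-M_2$, where $M_1$ and $M_2$ are positive semidefinite and the rank of $M_1$ is at most the right-hand side of~\eqref{eqn:real_bound}. By~\eqref{eqn:M}, the matrix $M$ is positive definite. Then so is $M_1$, which thus has rank $\abs{Y}$.
\end{proof}

\begin{lemma}
\label{lem:padic}
For odd $m\ge3$, every $(m-1)$-code $Y$ in $X(m,q)$ satisfies
\[
\abs{Y}\le DC^h+q^m+1.
\]
\end{lemma}
\begin{proof}
With $K'_\e$ as in Theorem~\ref{thm:approximation}, let $M'$ be the restriction of $(q+1)K'_1+(q-1)K'_{-1}$ to $Y\times Y$. Its rank is at most $DC^h+q^m$. Since $\nu(2q)=h$, all entries of $(M-M')/(2q)$ have positive valuation. By~\eqref{eqn:M}, the matrix $M'/(2q)$ therefore has integral entries, and its reduction to the residue field is $J-I$. This reduction has rank at least $\abs{Y}-1$. A minor with nonzero reduction is nonzero, so $M'$ has rank at least $\abs{Y}-1$ as well.
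\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
It remains to deduce~\eqref{eqn:padic_bound} from Lemma~\ref{lem:padic}. For $0<t<1$ we have
\[
D\le t^{-h}\Big(\sum_{n\in\Z}t^{\abs{n}}\Big)^h=\bigg(\frac{1+t}{t(1-t)}\bigg)^h,
\]
and $t=\sqrt2-1$ gives $D\le(3+2\sqrt2)^h$. By a theorem of Mattner and Roos~\cite{MatRoo}, a sum of $n\ge3$ independent random variables, each uniform on $\{0,\dots,p-1\}$, takes any given value with probability less than $\sqrt{6/(\pi(p^2-1)n)}$. Taking $n=2m$ and using $p\ge3$, we obtain
\[
C<p^{2m-1}\sqrt{\frac{27}{8\pi m}}.
\]
Since $(3+2\sqrt2)^2\cdot27/(8\pi)<36.5$, it follows that $DC^h<(36.5/m)^{h/2}q^{2m-1}$. Finally, for $m\ge5$ we have
\[
\big(37^{h/2}-36.5^{h/2}\big)\,m^{-h/2}\,q^{2m-1}\ge0.04\,\big(3^{m-1}/\sqrt m\big)^h\,q^m\ge1.44\,q^m>q^m+1.\qedhere
\]
\end{proof}

If $q$ is prime, then $D=3$, and Lemma~\ref{lem:padic} gives the sharper bound $3.11\,q^{2m-1}/\sqrt m+q^m+1$.

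%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Constructions}
\label{sec:constructions}

For $d=2$, formula~\eqref{eqn:additive} says that $N^+(m,2)=q^{-\ceil{m/2}}\abs{X}$. We measure the gain over additive codes by
\[
\rho(m)=\frac{N(m,2)}{q^{-\ceil{m/2}}\,\abs{X}}.
\]

\begin{theorem}
\label{thm:main}
For every odd prime power $q$ and every $m\ge3$, we have
\[
\rho(m)\ge\frac{3q-1}{2q}>1\qquad\text{and}\qquad\rho(m)\ge\Big(2-\frac4{3q}\Big)^{\floor{(m-1)/4}}.
\]
\end{theorem}

We shall obtain Theorem~\ref{thm:main} by specialising a construction that works for a whole class of graphs. Let $G=(V,E)$ be a connected simple graph. Call $F\subseteq E$ \emph{spanning} if $(V,F)$ is connected. Put $w=(q-1)/2$, give $F$ the \emph{weight} $w^{\abs{E}-\abs{F}}$, and define
\[
R(G)=\sum_{\text{$F$ spanning}}w^{\abs{E}-\abs{F}}.
\]
We require the following classical fact (see~\cite[Section~7.3]{Die}, for example).

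\begin{lemma}
\label{lem:dirac}
A simple graph with $n\ge2$ vertices and no $K_4$ minor has at most $2n-3$ edges.
\end{lemma}

\begin{proposition}
\label{pro:graph}
Let $G=(V,E)$ be a connected simple graph with $\ceil{m/2}+1$ vertices and no $K_4$ minor. Then
\[
\rho(m)\ge \frac{R(G)}{q^{\abs{E}-\abs{V}+1}}.
\]
\end{proposition}
\begin{proof}
The functions from $V$ to $\F_{q^2}$ that vanish at a fixed vertex form an $\F_q$-vector space of dimension $2\ceil{m/2}$. Choose an injective $\F_q$-linear map $x\mapsto f_x$ from $\F_q^m$ into this space, and note that $f_x$ is nonconstant for $x\ne0$. Orient $G$ arbitrarily and, for an edge $e$ from $u$ to $v$, put $\ell_e(x)=f_x(u)-f_x(v)$.

Let $H$ be a subset of $\F_q^*$ containing exactly one element of each pair $\{b,-b\}$, so that $\abs{H}=w$. Define
\[
S=\big\{y\in(H\cup\{0\})^E:\text{$\{e\in E:y_e=0\}$ is spanning}\big\}.
\]
Then $\abs{S}=R(G)$, and it suffices to verify the hypothesis of Lemma~\ref{lem:quotient}.

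Suppose that~\eqref{eqn:forbidden} holds for some $y,y'\in S$, some $c\ne0$, and some $x\ne0$. Let $Z$ be the set of edges $e$ with $\ell_e(x)=0$, and let $V_1,\dots,V_n$ be the vertex sets of the components of $(V,Z)$. The function $f_x$ is constant on each $V_i$, so $n\ge2$. An edge between two different components is not in $Z$.

Contracting the components gives a minor of $G$. By Lemma~\ref{lem:dirac}, at most $2n-3$ pairs of components are therefore joined by an edge of $G$. The zero set of $y$ is spanning, so it joins at least $n-1$ pairs of components, and the same is true of the zero set of $y'$. Hence some pair $\{V_i,V_j\}$ is joined both by an edge $e$ with $y_e=0$ and by an edge $e'$ with $y'_{e'}=0$. We have $\ell_e(x)=\pm\ell_{e'}(x)\ne0$, so that
\[
b=c\,\ell_e(x)^{q+1}=c\,\ell_{e'}(x)^{q+1}
\]
is nonzero. Now~\eqref{eqn:forbidden} gives $y'_e=-b$ and $y_{e'}=b$. Thus $H$ contains both $b$ and $-b$, a contradiction.
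\end{proof}

Next we choose the graphs. For $j\ge0$, let $G_j$ consist of a path $b_0b_1\cdots b_j$, a further vertex $a$, the edge $ab_0$, and a path $ac_ib_i$ through a new vertex $c_i$ for each $i\in\{1,\dots,j\}$. Thus $G_0$ is an edge and $G_1$ is a $4$-cycle. The graph $G_j$ has $2j+2$ vertices and $3j+1$ edges. It has no $K_4$ minor, because deleting $a$ leaves a tree.

\begin{lemma}
\label{lem:count}
We have $R(G_j)\ge\big(2-\frac4{3q}\big)^j\,q^j$ for each $j\ge0$.
\end{lemma}
\begin{proof}
Write $r_j=R(G_j)$. Let $s_j$ be the total weight of the edge sets of $G_j$ that form exactly two components, one containing $a$ and the other containing $b_j$. Then $r_0=1$ and $s_0=w$.

An edge set counted by $r_{j+1}$ or $s_{j+1}$ restricts to an edge set of $G_j$ counted by $r_j$ or $s_j$. It contains either both edges of the path $ac_{j+1}b_{j+1}$, which contributes the factor $1$, or exactly one of them, which contributes $2w$. The edge $b_jb_{j+1}$ contributes $1$ if it is present and $w$ otherwise. Going through these cases, we find that
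\[
r_{j+1}=(1+3w)\,r_j+s_j\quad\text{and}\quad s_{j+1}=2w^2r_j+2w\,s_j.
\]
The matrix of this recurrence has trace $(5q-3)/2$ and determinant $q(q-1)$. Hence the numbers $g_j=r_j/q^j$ satisfy $g_0=1$, $g_1=2-1/q$, and
\[
g_{j+1}=\frac{5q-3}{2q}\,g_j-\frac{q-1}{q}\,g_{j-1}\quad\text{for $j\ge1$}.
\]
Put $\beta=2-4/(3q)$, so that $g_1\ge\beta g_0$. If $g_j\ge\beta g_{j-1}>0$, then
\[
\frac{g_{j+1}}{g_j}\ge\frac{5q-3}{2q}-\frac{q-1}{q\beta}=\beta+\frac{2}{9q^2\beta}>\beta.
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attaching a pendant edge to a graph changes neither $R(G)$ nor $\abs{E}-\abs{V}+1$, and it creates no $K_4$ minor. So Proposition~\ref{pro:graph} also applies to graphs with fewer than $\ceil{m/2}+1$ vertices. A triangle has $R(G)=1+3w=(3q-1)/2$, which gives the first bound. For $j=\floor{(m-1)/4}$ we have $2j+2\le\ceil{m/2}+1$, and the second bound follows from Lemma~\ref{lem:count}.
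\end{proof}

For example, the triangle gives $N(3,2)\ge(3q^4-q^3)/2$, which exceeds the general bound $q^4+2q^3$ of~\cite{MesZul} for $q\ge7$. This particular value can also be obtained by inserting the partial spreads of~\cite{AguCosEbe} into the reduction of~\cite{MesZul}. The $4$-cycle gives $\rho(m)\ge2-1/q$ for all $m\ge5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further applications and open problems}
\label{sec:further}

Proposition~\ref{pro:graph} carries over to Hermitian $k\times k$ matrices over $\F_{q^2}$, for which additive $2$-codes have at most $q^{k(k-1)}$ elements (see~\cite{CosMarPav}). Label the vertices of $G$ by $0,\dots,k$, border a Hermitian matrix $A$ with a zero row and a zero column of index $0$, and use
\[
\phi_{uv}(A)=A_{uu}-A_{uv}-A_{vu}+A_{vv}
\]
in the proof of Lemma~\ref{lem:quotient}. This gives Hermitian $2$-codes exceeding the additive bound by the factor $R(G)/q^{\abs{E}-k}$. For $k=3$ the size is at least $2q^6-q^5$, which for odd $q$ improves the value $q^6+q(q-1)(q^4+q^2+1)/2$ in~\cite{CosMarPav}.

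For some small $q$, the base in~\eqref{eqn:main} can be raised. Let $P$ be a $2\times4$ matrix over $\F_{q^2}$ whose columns form a basis of $\F_{q^2}^2$ over $\F_q$. The map $A\mapsto PA\bar P^T$ sends matrices of rank $1$ in $X(4,q)$ to Hermitian matrices of rank $1$, and the determinant is an elliptic quadratic form on the Hermitian $2\times 2$ matrices. By~\cite[Section~4]{MesZul}, a partial ovoid of $Q^-(5,q)$ of size $\mu$ yields $\mu-1$ vectors none of whose nonzero differences is a zero of such a form. Averaging as in Lemma~\ref{lem:quotient} gives $\rho(4)\ge(\mu-1)/q^2$. The block product of~\cite{MesZul}, in which two diagonal blocks range over $2$-codes and the other entries are free, shows that
\begin{equation}
\rho(m+m')\ge\rho(m)\,\rho(m')\quad\text{for even $m$}.   \label{eqn:product}
\end{equation}
Hence $\rho(m)\ge((\mu-1)/q^2)^{\floor{m/4}}$. With the sporadic partial ovoids tabulated in~\cite{MesZul}, this base is larger than $2-4/(3q)$ for $q\in\{3,5,7,11,13\}$.

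The set $H$ in Section~\ref{sec:constructions} exists only in odd characteristic. However,~\eqref{eqn:additive} is also true for even $q$~\cite{Sch2020}, as are Lemma~\ref{lem:quotient} and~\eqref{eqn:product}, and $\rho(m)$ still grows exponentially. To see this, let the $\ell_e$ be the coordinates of the Hamming code over $\F_{q^2}$ of length $q^2+1$, dimension $q^2-1$, and minimum distance $3$. Let $S$ consist of the vectors of Hamming weight at most $1$. Then Lemma~\ref{lem:quotient} gives
\[
\rho(2q^2-2)\ge\frac{1+(q^2+1)(q-1)}{q^2}=q-1+\frac1q>1,
\]
and~\eqref{eqn:product} applies. This use of a Hamming ball is modelled on Xing's nonlinear algebraic-geometric codes~\cite{Xin}.

We close with two problems that we could not solve. The first is whether $N(m,d)>N^+(m,d)$ for all even $d$ with $4\le d<m$. The second is to find the limit of $\rho(m)^{1/m}$ as $m\to\infty$. This limit exists by~\eqref{eqn:product}, and for odd $q$ it lies between $(2-4/(3q))^{1/4}$ and $\sqrt q$. We do not even know whether $N(m,2)/\abs{X}$ tends to zero for fixed $q$. The binary analogue of this question is the clique-code problem of Gowers and Alon~\cite{Alo}, which is closely related to the density polynomial Hales--Jewett conjecture (see~\cite{RanDodTyr}).

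%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Approximation by a matrix of small rank}

This appendix contains the proof of Theorem~\ref{thm:approximation}. Fix $\e$ and take $\zeta\in\Cp$. Let $\omega:\overline{\F}_p\to\Cp$ be the Teichm\"uller lift, which is multiplicative and satisfies $\omega(0)=0$. We use Dwork's splitting function (see~\cite[Chapter~V, Section~2]{Kob}).

\begin{lemma}
\label{lem:dwork}
There is a power series $\theta(t)=\sum_{j\ge0}\theta_jt^j$ over $\Cp$ with $\nu(\theta_j)\ge j/(p-1)$ such that, for all $r\ge1$ and $y\in\F_{p^r}$,
\[
\zeta^{\Tr_{\F_{p^r}/\F_p}(y)}=\prod_{l=0}^{r-1}\theta\big(\omega(y)^{p^l}\big).
\]
\end{lemma}

Let $\Sigma$ be the set of the $2h$ ring homomorphisms from $\E$ to $\overline{\F}_p$. For $\sigma\in\Sigma$, define $\pi\sigma$ and $\bar\sigma$ by $(\pi\sigma)(y)=\sigma(y)^p$ and $\bar\sigma(y)=\sigma(\bar y)$. These two permutations of $\Sigma$ commute. The orbits of $\pi$ correspond to the field factors of $\E$, and conjugation splits $\Sigma$ into $h$ pairs.

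Put $\Omega=\{1,\dots,m\}\times\Sigma$. For $(i,\sigma)\in\Omega$, define a function on $\E^m$ by $x_{i,\sigma}(z)=\omega(\sigma(z_i))$. For nonnegative $a\in\Z^\Omega$, write $x^a=\prod x_{i,\sigma}^{a_{i,\sigma}}$, with $0^0=1$. For any $a\in\Z^\Omega$, let $s(a)$ be the sum of its entries, let $\abs{a}$ be the sum of their absolute values, and define $\Delta a\in\Z^\Sigma$ by
\[
(\Delta a)_\sigma=\sum_{i=1}^m(a_{i,\sigma}-a_{i,\bar\sigma}).
\]
For $n\in\Q^\Sigma$, put $\norm{n}=\frac12\sum_\sigma\abs{n_\sigma}$. Then
\begin{equation}
\norm{\Delta a}\le\abs{a}.   \label{eqn:triangle}
\end{equation}
From~\eqref{eqn:psi} and Lemma~\ref{lem:dwork} we have
\[
\psi_A=\prod_{i,j=1}^m\;\prod_{\sigma\in\Sigma}\theta\big(\omega(\sigma(A_{ij}))\,x_{i,\sigma}\,x_{j,\bar\sigma}\big).
\]
Multiplying out gives a convergent series
\begin{equation}
\psi_A=\sum_{a\ge0,\;\Delta a=0}\lambda_a(A)\,x^a,\quad\text{where}\quad\nu(\lambda_a(A))\ge\frac{s(a)}{2(p-1)}.   \label{eqn:series}
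\end{equation}

Define a linear map $L$ on $\Q^\Sigma$ by $(Lu)_\sigma=pu_\sigma-u_{\pi^{-1}\sigma}$, and let it act on $\Q^\Omega$ through the second index. It is invertible, it commutes with conjugation, and it satisfies $\Delta L=L\Delta$ and $s(Lu)=(p-1)s(u)$.

Call $e\in\Z^\Omega$ \emph{reduced} if its entries lie in $\{0,\dots,p-1\}$. Since $x_{i,\sigma}^p=x_{i,\pi\sigma}$, the function $x^a$ is unchanged by a \emph{carry}, which subtracts $p$ from an entry $a_{i,\sigma}\ge p$ and adds $1$ to $a_{i,\pi\sigma}$. Each carry decreases $s(a)$. Hence every nonnegative $a$ can be written as
\begin{equation}
a=e+Lu\quad\text{with $e$ reduced, $u\ge0$ integral, and $x^a=x^e$}.   \label{eqn:carry}
\end{equation}
For reduced $e$, put $n(e)=L^{-1}\Delta e$, and note that $n(e)_{\bar\sigma}=-n(e)_\sigma$. Let $\mathcal{R}$ be the set of reduced $e$ for which $n(e)$ is integral. The following two lemmas estimate the two factors in Lemma~\ref{lem:char_sum} separately.

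\begin{lemma}
\label{lem:c}
We can write $\psi_A=\sum_{e\in\mathcal{R}}c_e(A)\,x^e$, where
\[
\nu(c_e(A))\ge\frac{s(e)}{2(p-1)}+\frac{\norm{n(e)}}{2}.
\]
\end{lemma}
\begin{proof}
Apply~\eqref{eqn:carry} to each term of~\eqref{eqn:series}. Since $\Delta a=0$, we have $n(e)=-\Delta u$, so that $e\in\mathcal{R}$. By~\eqref{eqn:triangle},
\[
s(a)=s(e)+(p-1)\abs{u}\ge s(e)+(p-1)\norm{n(e)}.
\]
Now collect the terms with the same $e$.
\end{proof}

\begin{lemma}
\label{lem:d}
For $e\in\mathcal{R}$, the number $d_e(B)=\sum_{z\in\E^m}x^e(z)\,\psi_{-B}(z)$ satisfies
\[
\nu(d_e(B))\ge hm-\frac{s(e)}{2(p-1)}+\frac{\norm{n(e)}}{2}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eqn:series}, it is enough to prove the bound for each nonzero term $\lambda_a(-B)\,W$, where $W=\sum_zx^{a+e}(z)$ and $\Delta a=0$. Put $b=a+e$ and let $\mathbf{1}$ be the all-ones vector. We claim that there is some $u\in\Z^\Omega$ with
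\begin{equation}
b=(p-1)\mathbf{1}+Lu\quad\text{and}\quad\nu(W)=\tfrac12\big(\abs{u}-s(u)\big).   \label{eqn:claim}
\end{equation}

The sum $W$ is a product with one factor for each block $\{i\}\times O$, where $O$ is an orbit of $\pi$. Consider one block and put $r=\abs{O}$. If $b$ vanishes on the block, then the factor is $p^r$, and we take $u=-1$ on the block. Otherwise, carries turn $b$ on this block into a nonzero reduced vector, and the factor is $\sum_{y\in\F_{p^r}}\omega(y)^k$, where $k\in\{1,\dots,p^r-1\}$ has the entries of this vector as its digits in base $p$. The factor is nonzero only if $k=p^r-1$, in which case it is the unit $p^r-1$ and all digits are $p-1$. We then let $u\ge0$ on the block count the carries. The vector $u$ so defined satisfies the first equation in~\eqref{eqn:claim}. Moreover $\nu(W)$ is the number of entries of $u$ equal to $-1$, which gives the second.

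From~\eqref{eqn:claim} we obtain $\Delta e=\Delta b=L\Delta u$, and so $\abs{u}\ge\norm{n(e)}$ by~\eqref{eqn:triangle}. We also obtain $s(a)=(p-1)(2hm+s(u))-s(e)$. Therefore
\[
\nu(\lambda_a(-B)\,W)\ge\frac{s(a)}{2(p-1)}+\frac{\abs{u}-s(u)}{2}=hm-\frac{s(e)}{2(p-1)}+\frac{\abs{u}}{2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
By Lemmas~\ref{lem:char_sum},~\ref{lem:c}, and~\ref{lem:d}, we have
\[
K_\e(A,B)=\sum_{e\in\mathcal{R}}(\e q)^{-m}\,c_e(A)\,d_e(B),
\]
and the summand indexed by $e$ has valuation at least the integer $\norm{n(e)}$. Let $\mathcal{R}'$ be the set of $e\in\mathcal{R}$ with $\norm{n(e)}\le h$, and let $K'_\e(A,B)$ be the sum over $\mathcal{R}'$. Then each entry of $K_\e-K'_\e$ has valuation at least $h+1$.

There are at most $D$ possibilities for $n(e)$ with $e\in\mathcal{R}'$, and $n(e)$ determines $\Delta e$. For each of the $h$ pairs $\{\sigma,\bar\sigma\}$, this prescribes the sum of the $2m$ numbers $e_{i,\sigma}$ and $p-1-e_{i,\bar\sigma}$, which leaves at most $C$ choices for them. Hence $\abs{\mathcal{R}'}\le DC^h$.

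Finally, define $\bar e$ by $\bar e_{i,\sigma}=e_{i,\bar\sigma}$. The involution $e\mapsto\bar e$ preserves $\mathcal{R}'$ and has $p^{hm}=q^m$ fixed points. Substituting $\bar z$ for $z$ in the definition of $d_e$ shows that $d_{\bar e}=d_e$. Thus the rows of $K'_\e$ lie in the span of at most $\frac12(DC^h+q^m)$ of the vectors $d_e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AguCosEbe}
A.~Aguglia, A.~Cossidente, and G.~L. Ebert, \emph{On pairs of permutable Hermitian varieties}, Discrete Math. \textbf{301} (2005), 28--33.

\bibitem{Alo}
N.~Alon, \emph{Graph-codes}, European J. Combin. \textbf{116} (2024), 103880.

\bibitem{BloMoo}
A.~Blokhuis and G.~E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{ChaSinXia}
D.~B. Chandler, P.~Sin, and Q.~Xiang, \emph{The invariant factors of the incidence matrices of points and subspaces in $\mathrm{PG}(n,q)$ and $\mathrm{AG}(n,q)$}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4935--4957.

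\bibitem{CosMarPav}
A.~Cossidente, G.~Marino, and F.~Pavese, \emph{On symmetric and Hermitian rank distance codes}, arXiv:2011.06942.

\bibitem{Die}
R.~Diestel, \emph{Graph theory}, 5th ed., Springer, 2017.

\bibitem{Ihr}
F.~Ihringer, \emph{A new upper bound for constant distance codes of generators on Hermitian polar spaces of type $H(2d-1,q^2)$}, J. Geom. \textbf{105} (2014), 457--464.

\bibitem{IhrSinXia}
F.~Ihringer, P.~Sin, and Q.~Xiang, \emph{New bounds for partial spreads of $H(2d-1,q^2)$ and partial ovoids of the Ree--Tits octagon}, J. Combin. Theory Ser. A \textbf{153} (2018), 46--53.

\bibitem{Kob}
N.~Koblitz, \emph{$p$-adic numbers, $p$-adic analysis, and zeta-functions}, 2nd ed., Springer, 1984.

\bibitem{MatRoo}
L.~Mattner and B.~Roos, \emph{Maximal probabilities of convolution powers of discrete uniform distributions}, Statist. Probab. Lett. \textbf{78} (2008), 2992--2996.

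\bibitem{MesZul}
M.~Messia and F.~Zullo, \emph{Non-additive symmetric rank-metric codes}, arXiv:2610.18061.

\bibitem{RanDodTyr}
N.~de~Rancourt, P.~Dodos, and K.~Tyros, \emph{Uniformity of extremal graph-codes}, arXiv:2602.03298.

\bibitem{Sch2015}
K.-U. Schmidt, \emph{Symmetric bilinear forms over finite fields with applications to coding theory}, J. Algebraic Combin. \textbf{42} (2015), 635--670.

\bibitem{Sch2020}
K.-U. Schmidt, \emph{Quadratic and symmetric bilinear forms over finite fields and their association schemes}, Algebr. Comb. \textbf{3} (2020), 161--189.

\bibitem{Xin}
C.~Xing, \emph{Nonlinear codes from algebraic curves improving the Tsfasman--Vl\u{a}du\c{t}--Zink bound}, IEEE Trans. Inform. Theory \textbf{49} (2003), 1653--1657.

\end{thebibliography}

\end{document}
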